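\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\phi}{\varphi}

\newcommand{\Coinv}{\operatorname{Coinv}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\coker}{\operatorname{coker}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Alternating forms and torsion in coinvariants
of skew product $\Z^2$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui proved that, if a product of two Cantor minimal $\Z$-systems is
extended by a finite abelian group $G$ using non-degenerate cocycles,
then the coinvariants of the extension have torsion subgroup $G\wedge G$.
We give a short, self-contained proof,
based on the snake lemma and a commutator computation.
It also yields closed formulas for generators of the torsion.
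\end{abstract}

\section{Introduction}

For an action $\omega$ of $\Z^d$ on a Cantor set $Z$,
the group of coinvariants is
\[ \Coinv(Z,\omega)=C(Z,\Z)/
\langle f\circ\omega^\gamma-f:f\in C(Z,\Z),\ \gamma\in\Z^d\rangle. \]
It has no torsion when $d=1$.
For $d\geq2$ torsion does occur,
for instance in the projection tilings
studied by G\"ahler, Hunton and Kellendonk \cite{GHK}.
Matui \cite{M} found an elementary family of examples.
He extended a product of two Cantor minimal $\Z$-systems
by a finite abelian group $G$, and showed that
the torsion in the coinvariants of the extension is $G\wedge G$.
The purpose of this paper is to give a simpler proof of his theorem.

The proof in \cite{M}, which is the only one we know of,
uses Bratteli--Vershik models to write the coinvariants
as an inductive limit of finitely generated groups.
It shows that the connecting maps are isomorphisms on torsion,
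and it computes the torsion at each stage by solving congruences
in $\Q[G]$, by induction on the number of cyclic factors of $G$.
We need none of these steps.
In Section 2 we look at one of the two $\Z$-systems alone,
and attach an alternating form on $G$ to each $G$-fixed class
in the $\Q/\Z$-valued coinvariants of its skew product.
In Section 3 the snake lemma turns these classes
into the torsion of the $\Z^2$-system.
The only fact from dynamics that we use is that
a continuous invariant function on a minimal system is constant.
Section 4, which is not needed for the proof, gives the generators.

The individual devices are classical.
Detecting torsion with coefficients in $\Q/\Z$ is the Bockstein argument,
and rational coefficients modulo $\Z$ also appear in \cite[Section 2]{M}.
The description of central extensions of an abelian group
by their commutators goes back to Schur
(see \cite[Chapters IV and V]{B}).
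Groups of lifted symmetries, such as the group $E$ in Lemma \ref{kernel},
are familiar in ergodic theory from the work of Conze and Lesigne.
Apart from \cite{M}, the closest earlier work is that of
Glasner and Host \cite{GH}.
They attach cohomology groups to an extension of
Cantor minimal $\Z$-systems and, for an extension by a finite group,
relate them to the cohomology of that group \cite[Theorem 6.6]{GH}.
The quotient computed in Section 2 is the analogue,
with coefficients in $\Q/\Z$, of their group in degree zero.
Our proof does not rely on any result of these works.

\section{Fixed classes of a skew product $\Z$-system}

Throughout, $G\cong\Z_{m_1}\times\dots\times\Z_{m_n}$ is
a finite abelian group, written multiplicatively, with identity $e$.
Fix generators $p_i$ of the factors and write each $g\in G$ as
$p_1^{g_1}\cdots p_n^{g_n}$ with integers $0\leq g_i<m_i$.
Put $d(i,j)=\gcd(m_i,m_j)$.

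Let $\Alt(G)$ be the group of bilinear maps $G\times G\to\Q/\Z$
which vanish on the diagonal.
Such a map is determined by its values at the pairs $(p_i,p_j)$ with $i<j$,
and the value at $(p_i,p_j)$ is killed by $d(i,j)$.
On the other hand, the map
\[ \beta_{ij}(g,h)=\frac{g_ih_j}{d(i,j)}+\Z \]
is bilinear, and the form $\beta_{ij}(g,h)-\beta_{ij}(h,g)$ takes
the value $1/d(i,j)$ at $(p_i,p_j)$ and $0$ at the other such pairs.
Hence these forms generate $\Alt(G)$, and
\begin{equation}\label{alt}
\Alt(G)\cong\prod_{i<j}\Z_{d(i,j)}\cong G\wedge G.
\end{equation}

All coefficient groups $D$ are abelian and discrete.
A continuous map from a Cantor set $W$ to $D$ takes finitely many values,
each on a clopen set.
By lifting these values one at a time,
we see that the functor $D\mapsto C(W,D)$ is exact.
For a $G$-module $M$, we write $M^G$ for the subgroup of fixed elements.

Let $(Y,\psi)$ be a Cantor minimal $\Z$-system and
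let $\eta:Y\to G$ be a non-degenerate cocycle,
that is, a continuous map for which the homeomorphism
$(y,g)\mapsto(\psi(y),g\eta(y))$ of $Y\times G$ is minimal.
For $f\in C(Y\times G,D)$ and $k\in G$, put
\[ (\partial f)(y,g)=f(\psi(y),g\eta(y))-f(y,g),\qquad
(kf)(y,g)=f(y,gk). \]
By minimality, the kernel of $\partial$ consists of the constant functions.
Since $\partial$ commutes with the action of $G$, its cokernel
\[ K(D)=C(Y\times G,D)/\partial C(Y\times G,D) \]
is a $G$-module.
Let $L\subset K(\Q/\Z)^G$ be the group of classes of $G$-fixed functions,
that is, of functions of $y$ alone.
We shall compute $K(\Q/\Z)^G/L$.

Let $[f]\in K(\Q/\Z)^G$.
For each $k\in G$ there is $u_k\in C(Y\times G,\Q/\Z)$,
unique up to a constant, such that $(k-e)f=\partial u_k$.
The function
\[ c_f(k,l)=(k-e)u_l-(l-e)u_k\qquad(k,l\in G) \]
does not depend on the choice of these constants.

\begin{lem}\label{form}
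Each $c_f(k,l)$ is constant, and $[f]\mapsto c_f$ defines a homomorphism
$c:K(\Q/\Z)^G\to\Alt(G)$.
\end{lem}
\begin{proof}
We have $\partial c_f(k,l)=(k-e)(l-e)f-(l-e)(k-e)f=0$,
so $c_f(k,l)$ is constant.
Clearly $c_f(k,k)=0$ and $c_f(l,k)=-c_f(k,l)$.
Since $hk-e=(h-e)+h(k-e)$, we may use $u_h+hu_k$ as $u_{hk}$.
This gives
\[ c_f(hk,l)=c_f(h,l)+h\,c_f(k,l)=c_f(h,l)+c_f(k,l), \]
and so $c_f\in\Alt(G)$.
Finally, $c_f$ is additive in $f$,
and if $f=\partial v$, then the choice $u_k=(k-e)v$ gives $c_f=0$.
\end{proof}

\begin{lem}\label{onto}
Every element of $\Alt(G)$ lies in the image of $c$.
\end{lem}
\begin{proof}
For a bilinear map $\beta:G\times G\to\Q/\Z$, put
\[ f(y,g)=\beta(\eta(y),g),\qquad u_k(y,g)=\beta(g,k). \]
Both $(k-e)f$ and $\partial u_k$ take the value $\beta(\eta(y),k)$
at $(y,g)$.
Hence $[f]$ is fixed by $G$, and $c_f(k,l)=\beta(k,l)-\beta(l,k)$.
We saw above that such forms generate $\Alt(G)$.
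\end{proof}

\begin{lem}\label{kernel}
We have $\ker c=L$.
\end{lem}
\begin{proof}
If $f$ is fixed by $G$, we can take $u_k=0$, so $c_f=0$.
Conversely, suppose that $[f]\in\ker c$.
The set
\[ E=\{(k,u)\in G\times C(Y\times G,\Q/\Z):(k-e)f=\partial u\} \]
is a group under the semidirect product law $(k,u)(l,u')=(kl,u+ku')$.
It projects onto $G$, and the kernel is the group $\Q/\Z$ of constants.
The second coordinates of $(k,u)(l,u')$ and $(l,u')(k,u)$
differ by $c_f(k,l)=0$, so $E$ is abelian.
A divisible subgroup of an abelian group is a direct summand,
and hence the projection $E\to G$ splits.
This means that we can choose the $u_k$ so that
$u_{gk}=u_g+gu_k$ for all $g,k\in G$.
Put $v(y,g)=u_g(y,e)$. Then
\[ v(y,gk)-v(y,g)=(gu_k)(y,e)=u_k(y,g), \]
that is, $(k-e)v=u_k$.
Therefore $(k-e)(f-\partial v)=0$ for all $k$,
and $[f]=[f-\partial v]$ belongs to $L$.
\end{proof}

The three lemmas and \eqref{alt} give the result of this section.

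\begin{thm}\label{fixed}
The map $c$ induces an isomorphism
$K(\Q/\Z)^G/L\cong\Alt(G)\cong G\wedge G$.
\end{thm}

\section{Torsion of the skew product $\Z^2$-system}

We keep $(Y,\psi)$ and $\eta$ as above, and take
a second Cantor minimal $\Z$-system $(X,\phi)$
with a non-degenerate cocycle $\xi:X\to G$.
Let $\omega$ be the $\Z^2$-action on $Z=X\times Y\times G$
generated by the commuting homeomorphisms
\[ \tilde\phi(x,y,g)=(\phi(x),y,g\xi(x)),\qquad
\tilde\psi(x,y,g)=(x,\psi(y),g\eta(y)). \]

\begin{thm}[{Matui \cite[Theorems 2.7 and 3.3]{M}}]\label{main}
The torsion subgroup of $\Coinv(Z,\omega)$ is isomorphic to
$G\wedge G\cong\prod_{i<j}\Z_{d(i,j)}$.
\end{thm}

Two lemmas will reduce this to Theorem \ref{fixed}.

\begin{lem}\label{exact}
The sequence of $G$-modules
\begin{equation}\label{ses}
0\to K(\Z)\to K(\Q)\to K(\Q/\Z)\to0
\end{equation}
is exact, and the image of $K(\Q)^G$ in $K(\Q/\Z)$ is $L$.
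\end{lem}
\begin{proof}
Apply $C(Y\times G,\,\cdot\,)$ to $0\to\Z\to\Q\to\Q/\Z\to0$.
As $\ker\partial$ consists of the constants,
the snake lemma for $\partial$ gives an exact sequence
\[ \Q\to\Q/\Z\to K(\Z)\to K(\Q)\to K(\Q/\Z)\to0. \]
The first map is onto, so \eqref{ses} is exact.

A class $[f]\in K(\Q)^G$ is also represented by
the $G$-fixed function $|G|^{-1}\sum_{k\in G}kf$,
so its image lies in $L$.
Conversely, every element of $C(Y,\Q/\Z)$ lifts to $C(Y,\Q)$,
so every element of $L$ is such an image.
\end{proof}

For a $G$-module $M$, define an endomorphism $\delta_M$ of $C(X,M)$,
natural in $M$, by
\[ (\delta_MF)(x)=\xi(x)F(\phi(x))-F(x). \]

\begin{lem}\label{delta}
\begin{enumerate}
\item The kernel of $\delta_M$ is $M^G$,
regarded as a group of constant functions.
\item The cokernel of $\delta_{K(\Z)}$ is $\Coinv(Z,\omega)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\delta_MF=0$, then the continuous function $(x,g)\mapsto gF(x)$ is
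invariant under the minimal homeomorphism $(x,g)\mapsto(\phi(x),g\xi(x))$.
It is therefore constant, so $F$ is a constant in $M^G$.
The converse is clear.

(2) The group $\Coinv(Z,\omega)$ is the quotient of $C(Z,\Z)$
by the images of the two operators
$f\mapsto f\circ\tilde\psi-f$ and $f\mapsto f\circ\tilde\phi-f$.
Identify $C(Z,\Z)$ with $C(X,C(Y\times G,\Z))$.
The first operator is then $\partial$, applied at each point of $X$.
Its cokernel is $C(X,K(\Z))$, because $C(X,\,\cdot\,)$ is exact.
The second operator is $\delta_{C(Y\times G,\Z)}$,
which induces $\delta_{K(\Z)}$ on this cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $C(X,\,\cdot\,)$ to \eqref{ses}.
By Lemma \ref{delta}, the snake lemma for $\delta$ gives an exact sequence
\[ K(\Q)^G\longrightarrow K(\Q/\Z)^G
\stackrel{\theta}{\longrightarrow}\Coinv(Z,\omega)
\longrightarrow\coker\delta_{K(\Q)}. \]
The second term is a torsion group,
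since our functions take finitely many values.
The last term is a $\Q$-vector space, and so is torsion free.
Hence the image of $\theta$ is exactly
the torsion subgroup of $\Coinv(Z,\omega)$.
The kernel of $\theta$ is $L$ by Lemma \ref{exact}.
Thus the torsion subgroup is isomorphic to $K(\Q/\Z)^G/L$,
which is isomorphic to $G\wedge G$ by Theorem \ref{fixed}.
\end{proof}

In \cite{M} the theorem is phrased in terms of an auxiliary group $T_G$,
which is shown there to be $G\wedge G$.
Our argument gives this identification as well.
By definition, $T_G$ is the torsion subgroup of
the quotient ${\cal N}(A,B)$ of $\Z[G]^{A\times B}$ by the families
\[ \bigl(r_a(e-\mu(b))+s_b(e-\mu(a))\bigr)_{a\in A,\,b\in B}
\qquad(r_a,s_b\in\Z[G]), \]
where $A$ and $B$ are finite sets and $\mu:A\cup B\to G$
maps each of them onto a generating set.
Replace $\partial$ and $\delta_M$ by
\begin{align*}
\partial&:C(G,D)\to C(B\times G,D), & (\partial u)(b,g)&=u(g\mu(b))-u(g), \\
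\delta_M&:M\to M^A, & (\delta_Mm)(a)&=\mu(a)m-m,
\end{align*}
and again put $K(D)=\coker\partial$.
Because $\mu(B)$ and $\mu(A)$ generate $G$,
the kernels are still the constants and $M^G$.
The $G$-module $\Z[G]$ is identified with $C(G,\Z)$
by sending $g$ to the characteristic function of $\{g^{-1}\}$,
and then $\coker\delta_{K(\Z)}={\cal N}(A,B)$ by definition.
This takes the place of Lemma \ref{delta}.
The other proofs apply with $b$ and $\mu(b)$ in place of $y$ and $\eta(y)$,
the functions $u_k$ and $v$ now being functions of $g$ alone.
Hence $T_G\cong G\wedge G$.

\section{Generators and an example}

We finish by computing $\theta$ on the classes found in Lemma \ref{onto}.
Fix $i<j$, put $d=d(i,j)$, and let $f(y,g)=\beta_{ij}(\eta(y),g)$.
Define $r,s\in C(Z,\Q)$ by
\[ r(x,y,g)=\frac{\eta(y)_i\,g_j}{d},\qquad
s(x,y,g)=\frac{g_i\,\xi(x)_j}{d}. \]
The element of $C(X,K(\Q))$ given by $r$ lifts the constant function $[f]$.
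Its image under $\delta_{K(\Q)}$ is represented by $r\circ\tilde\phi-r$,
and therefore also by
\[ F_{ij}=(r\circ\tilde\phi-r)-(s\circ\tilde\psi-s). \]
Let $\varepsilon_i(g,h)$ be $1$ if $g_i+h_i\geq m_i$ and $0$ otherwise,
so that $(gh)_i-g_i=h_i-m_i\varepsilon_i(g,h)$.
Then
\[ F_{ij}(x,y,g)=\frac{m_i}{d}\,\xi(x)_j\,\varepsilon_i(g,\eta(y))
-\frac{m_j}{d}\,\eta(y)_i\,\varepsilon_j(g,\xi(x)). \]
This function is integer-valued, so $\theta([f])=[F_{ij}]$
by the definition of the connecting map.
It follows that $[F_{ij}]$ has order $d(i,j)$, and that
the torsion subgroup of $\Coinv(Z,\omega)$ is the direct sum of
the cyclic groups generated by the $[F_{ij}]$ with $i<j$.
These functions are counterparts on $Z$ of
the group ring elements used in \cite[Lemma 2.5]{M}.

For example, let $G=\Z_2\times\Z_2$.
This is the group that occurs in \cite[Section 4]{M},
for a system derived from an octagonal tiling of \cite{GHK}.
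Here $\varepsilon_i(g,h)=g_ih_i$, and so
the only non-zero torsion element of $\Coinv(Z,\omega)$ is the class of
\[ F_{12}(x,y,g)=\xi(x)_2\,\eta(y)_1\,(g_1-g_2). \]

\end{document}
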